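\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A short proof of the Maz'ya--Shaposhnikova inequality for quadratic forms of the gradient, with the corrected best constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\narrower\noindent
{\it Abstract.} We derive the Maz'ya--Shaposhnikova inequality for trace-free quadratic forms of the gradient by differentiating a Gaussian twice. The argument is the same in all dimensions and uses only absolutely convergent integrals. We also prove the necessity of the trace condition and compute the best constant. It equals the value originally stated when $n=2$, but can be strictly smaller for every $n\geq 3$. The contents: 1. Sharp estimate for a trace-free form, 2. Comparison of the two constants.

\endgroup

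\bigskip

\section*{Introduction}

This note concerns Theorem 1 of Maz'ya and Shaposhnikova \cite{MS}, the leading result of their collection of independent inequalities. We begin with its statement.

Let $n\geq 2$ and let $A=(a_{ij})$ be a constant complex $n\times n$ matrix. Put
$$a(\xi)=\sum_{i,j=1}^n a_{ij}\xi_i\xi_j,\qquad L=(-\Delta)^{\frac{n+2}{4}},\qquad
c_n=\frac{(4\pi)^{-n/2}}{\Gamma(\frac n2+1)},$$
and, with $S^{n-1}$ denoting the unit sphere of $\mathbb{R}^n$,
$$M(A)=\max_{\omega\in S^{n-1}}|a(\omega)|,\qquad
d(A)=\max_{\theta,\omega\in S^{n-1}}|a(\theta)-a(\omega)|.$$
The theorem asserts that the condition ${\rm Tr}\,A=0$ is equivalent to the existence of a finite $C$ such that
\begin{equation}\label{main}
\Bigl|\int_{\mathbb{R}^n}\langle A\nabla u,\nabla u\rangle_{\mathbb{C}^n}\,dx\Bigr|
\leq C\,\|Lu\|_{L^1}^2
\end{equation}
for all complex-valued $u\in C_0^\infty(\mathbb{R}^n)$, that one may then take $C=c_nM(A)$, and that this value is optimal.

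\smallskip

In Section 1 we prove the first two assertions in full. {\it The third is false in general when $n\geq 3$}, and we prove its correct form: the best constant is $c_nd(A)/2$, which never exceeds $c_nM(A)$. In Section 2 we show that the two values agree in the plane, give a matrix for which they differ in each higher dimension, and identify the problem for which $c_nM(A)$ is optimal.

\smallskip

The proof in \cite{MS} writes the left-hand side of (\ref{main}) as a principal value integral. Its kernel is expressed through second derivatives of the fundamental solution of the Laplacian, separately for $n=2$ and $n>2$, and the Fourier transform of distributions then gives a bounded kernel. No argument for necessity is written out, and the lower bound for $C$ rests on an approximation which cannot be carried out (see Remark 1). We reach the same bounded kernel by Fubini's theorem, without principal values, fundamental solutions, or division into cases. A single family of test functions then serves for both necessity and sharpness.

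\smallskip

Several devices are borrowed. The bounded kernel is that of \cite{MS}; related planar kernels occur in Delort's work on vortex sheets \cite{D}. Integrating a harmonic polynomial times a Gaussian over all scales is a classical method (see \cite{St}, Ch.~III, Sect.~3). Subtracting a constant from the kernel when the data have zero integral is the idea of Maz'ya's estimate for vector fields in \cite{M}, Theorem 3\,$(iii)$, which is the closest predecessor of our upper bound. The removal of low frequencies is familiar from proofs of Wiener's Tauberian theorem (see \cite{R}, Ch.~9). Each step is proved below. We have not found the value $c_nd(A)/2$ for general $A$, or the matching lower bound, in the literature.

\smallskip

For extensions without best constants we refer to Stolyarov, who obtained bilinear estimates from the boundedness of Fourier transforms of singular kernels (\cite{S1}, Proposition 4.1) and treated nonquadratic integrands by dyadic methods \cite{S2}, and to Long and Zou \cite{LZ}, who studied planar domains.

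\section{Sharp estimate for a trace-free form}

\begin{theorem}\label{th1}
Inequality $(\ref{main})$ holds on $C_0^\infty(\mathbb{R}^n)$ with a finite constant if and only if ${\rm Tr}\,A=0$. In that case the least admissible constant is
\begin{equation}\label{best}
C=\frac{(4\pi)^{-n/2}}{2\,\Gamma(\frac n2+1)}\,\max_{\theta,\omega\in S^{n-1}}|a(\theta)-a(\omega)|.
\end{equation}
In particular, $(\ref{main})$ then holds with $C=c_nM(A)$.
\end{theorem}

\noindent
{\bf Proof.} Integrals without limits are taken over $\mathbb{R}^n$, ${\cal S}$ is the Schwartz space, and $\hat h(\xi)=\int h(x)e^{-ix\cdot\xi}dx$. For $u\in{\cal S}$ let $Q(u)$ be the integral on the left of (\ref{main}) and let $h=Lu$, that is, $\hat h=|\xi|^{1+n/2}\hat u$. By Plancherel's theorem,
\begin{equation}\label{Q}
Q(u)=(2\pi)^{-n}\int a(\xi)|\hat u(\xi)|^2d\xi
=(2\pi)^{-n}\int \frac{a(\xi)}{|\xi|^{n+2}}\,|\hat h(\xi)|^2d\xi .
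\end{equation}

The operator $L$ is continuous from ${\cal S}$ to $L^1$. Indeed, let $k$ be the integer with $n/2<k\leq 1+n/2$. The derivatives of $|\xi|^{1+n/2}$ up to order $k$ are locally bounded and grow polynomially, so $u\mapsto\hat h$ is continuous from ${\cal S}$ to the Sobolev space $H^k$, while
$$\|h\|_{L^1}\leq c\,\|(1+|x|)^kh\|_{L^2}\leq c'\|\hat h\|_{H^k}.$$
By density, we may therefore replace $C_0^\infty$ by ${\cal S}$ in (\ref{main}) without changing $C$. Note also that
\begin{equation}\label{mean}
\int h\,dx=\hat h(0)=0.
\end{equation}

\smallskip

$(i)$ {\it Sufficiency.} Let ${\rm Tr}\,A=0$. Apply $-\sum a_{ij}\partial_{z_i}\partial_{z_j}$ to the formula
$$(2\pi)^{-n}\int t^{n/2}e^{-t|\xi|^2}e^{-iz\cdot\xi}\,d\xi=(4\pi)^{-n/2}e^{-|z|^2/(4t)},\qquad t>0.$$
This multiplies the integrand by $a(\xi)$ and the right-hand side by
$$\frac{{\rm Tr}\,A}{2t}-\frac{a(z)}{4t^2}=-\frac{a(z)}{4t^2}.$$
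Setting $z=x-y$ and integrating against $h(x)\overline{h(y)}\,dx\,dy$, we get
\begin{multline*}
(2\pi)^{-n}\int t^{n/2}e^{-t|\xi|^2}a(\xi)\,|\hat h(\xi)|^2d\xi\\
=-(4\pi)^{-n/2}\iint\frac{e^{-|x-y|^2/(4t)}}{4t^2}\,a(x-y)\,h(x)\overline{h(y)}\,dx\,dy.
\end{multline*}
Now integrate in $t$, using
$$\int_0^\infty t^{n/2}e^{-t|\xi|^2}dt=\frac{\Gamma(\frac n2+1)}{|\xi|^{n+2}},\qquad
\int_0^\infty \frac{e^{-|z|^2/(4t)}}{4t^2}\,dt=\frac1{|z|^2}.$$
Fubini's theorem applies, since the integrals of the absolute values are at most constant multiples of $\int|a|\,|\hat u|^2d\xi$ and $M(A)\|h\|_{L^1}^2$. By (\ref{Q}), the result is
\begin{equation}\label{id}
Q(u)=-c_nB(h),
\end{equation}
where
$$B(h)=\iint K(x-y)\,h(x)\overline{h(y)}\,dx\,dy,\qquad K(z)=a\Bigl(\frac z{|z|}\Bigr).$$
As $|K|\leq M(A)$, this already proves (\ref{main}) with $C=c_nM(A)$.

\smallskip

To obtain (\ref{best}), fix $u$ and multiply $A$ by a number of modulus one so that $Q(u)\geq0$. By (\ref{Q}), replacing each $a_{ij}$ by its real part then leaves $Q(u)$ unchanged. It also keeps the trace zero and does not increase $d(A)$. So we may assume that $K$ takes its values in a real interval of length $d(A)$. By (\ref{mean}), subtracting the midpoint of this interval from $K$ does not change $B(h)$. Hence
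$$|Q(u)|\leq \tfrac12\,c_n\,d(A)\,\|h\|_{L^1}^2 .$$

\smallskip

$(ii)$ {\it Necessity.} Fix a radial $\psi\in{\cal S}$ with $\hat\psi=1$ near the origin, and let $\psi_\varepsilon(x)=\varepsilon^n\psi(\varepsilon x)$. For any $g\in{\cal S}$ the Fourier transform of $g-\psi_\varepsilon*g$ vanishes near the origin, so it remains in ${\cal S}$ after division by $|\xi|^{1+n/2}$. Thus
\begin{equation}\label{test}
g-\psi_\varepsilon*g=Lu_\varepsilon\quad\mbox{for some }u_\varepsilon\in{\cal S}.
\end{equation}
Take $g(x)=e^{-\pi|x|^2}$. Then $\|Lu_\varepsilon\|_{L^1}\leq1+\|\psi\|_{L^1}$. Since the mean value of $a$ on $S^{n-1}$ is $n^{-1}{\rm Tr}\,A$, formula (\ref{Q}) gives
$$Q(u_\varepsilon)=\frac{{\rm Tr}\,A}{n(2\pi)^n}\int\bigl|1-\hat\psi(\xi/\varepsilon)\bigr|^2\,|\hat g(\xi)|^2\,\frac{d\xi}{|\xi|^n}.$$
Because $\hat g(0)=1$, Fatou's lemma shows that the last integral tends to infinity as $\varepsilon\to0$. So (\ref{main}) forces ${\rm Tr}\,A=0$.

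\smallskip

$(iii)$ {\it Sharpness.} Let ${\rm Tr}\,A=0$ and let (\ref{main}) hold with a constant $C$. If $g\in{\cal S}$ has zero integral, then
$$\|\psi_\varepsilon*g\|_{L^1}\leq\int|g(y)|\,\|\psi(\cdot-\varepsilon y)-\psi\|_{L^1}\,dy\to0\quad\mbox{as }\varepsilon\to0.$$
The form $B$ is continuous on $L^1$, so (\ref{main}), (\ref{id}) and (\ref{test}) imply
\begin{equation}\label{B}
c_n|B(g)|\leq C\,\|g\|_{L^1}^2 .
\end{equation}
We test this on two thin parallel needles of opposite signs, which point in a direction $\theta\in S^{n-1}$ and lie far apart in a direction $\omega\in S^{n-1}$.

Let $f\in{\cal S}$ be a probability density and put $g=f-f(\cdot-R\omega)$. Then $\int g\,dx=0$ and $\|g\|_{L^1}\leq2$. Since $K$ is even, bounded, and homogeneous of degree zero, dominated convergence gives
$$B(g)=2B(f)-2\iint K(x-y+R\omega)f(x)f(y)\,dx\,dy\to2B(f)-2a(\omega)$$
as $R\to\infty$. Hence, by (\ref{B}),
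\begin{equation}\label{f}
c_n|B(f)-a(\omega)|\leq2C.
\end{equation}
For $\delta>0$ put $T_\delta x=(x\cdot\theta)\theta+\delta x$. The function $f_\delta=(\det T_\delta)^{-1}f\circ T_\delta^{-1}$ is again a probability density in ${\cal S}$. Since $K(T_\delta z)\to a(\theta)$ as $\delta\to0$ whenever $z\cdot\theta\neq0$, we have
\begin{equation}\label{needle}
B(f_\delta)=\iint K\bigl(T_\delta(x-y)\bigr)f(x)f(y)\,dx\,dy\to a(\theta).
\end{equation}
Applying (\ref{f}) to $f_\delta$, we conclude that $c_n|a(\theta)-a(\omega)|\leq2C$ for all $\theta$ and $\omega$. $\square$

\section{Comparison of the two constants}

\begin{corollary}\label{cor1}
Let ${\rm Tr}\,A=0$.

$(i)$ The constant $c_nM(A)$ is optimal in $(\ref{main})$ if and only if there are $\theta,\omega\in S^{n-1}$ with $a(\theta)=-a(\omega)$ and $|a(\omega)|=M(A)$. This is always the case for $n=2$.

$(ii)$ If $A$ is real and symmetric with extreme eigenvalues $\lambda_{\min}$ and $\lambda_{\max}$, the optimal constant is $c_n(\lambda_{\max}-\lambda_{\min})/2$.
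\end{corollary}

\noindent
{\bf Proof.} Two points of the disc $\{\zeta\in\mathbb{C}:|\zeta|\leq M(A)\}$ are at distance $2M(A)$ exactly when they are the ends of a diameter. This gives the criterion in $(i)$. For $n=2$ every orthonormal pair $\theta,\omega$ satisfies $a(\theta)+a(\omega)={\rm Tr}\,A=0$. In case $(ii)$ the range of $a$ on $S^{n-1}$ is $[\lambda_{\min},\lambda_{\max}]$. $\square$

\medskip

For example, if $A={\rm diag}\,(n-1,-1,\ldots,-1)$, we obtain the sharp inequality
\begin{equation}\label{ex}
\Bigl|\int\bigl(n|u_{x_1}|^2-|\nabla u|^2\bigr)dx\Bigr|\leq\frac n2\,c_n\,\|Lu\|_{L^1}^2 .
\end{equation}
The value given in \cite{MS} is $(n-1)c_n$, which is larger for all $n\geq3$. For $n=3$ the two constants are $1/(4\pi^2)$ and $1/(3\pi^2)$. As an independent check, the upper bound (\ref{ex}) also follows from Theorem 3\,$(iii)$ of \cite{M} applied to the vector field $(Lu,0,\ldots,0)$.

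\bigskip

\noindent
{\bf Remark 1} The bound $|K|\leq M(A)$ and (\ref{needle}) show that
$$\sup_{h\in L^1,\ h\neq0}\frac{c_n|B(h)|}{\|h\|_{L^1}^2}=c_nM(A).$$
So the constant of \cite{MS} is optimal, in every dimension, for the form $c_nB$ on the whole of $L^1$. This is what the test measure in \cite{MS}, a nonnegative measure carried by a ray, establishes. That measure has positive mass, whereas every $Lu$ satisfies (\ref{mean}), and so it gives no lower bound for the constant in (\ref{main}). $\square$

\bigskip

\noindent
{\bf Remark 2} Let $P$ be a homogeneous harmonic polynomial of degree $2m$, where $m$ is a positive integer, and let $D=-i\nabla$. The least constant in
$$\Bigl|\int P(D)u\cdot\overline u\,dx\Bigr|\leq C\,\bigl\|(-\Delta)^{\frac{n+2m}4}u\bigr\|_{L^1}^2,\qquad u\in C_0^\infty(\mathbb{R}^n),$$
is
$$\frac{(4\pi)^{-n/2}\,\Gamma(m)}{2\,\Gamma(\frac n2+m)}\,\max_{\theta,\omega\in S^{n-1}}|P(\theta)-P(\omega)|$$
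(compare \cite{MS}, Remark 1). Indeed, in part $(i)$ of the proof of Theorem \ref{th1} use Hecke's identity (\cite{St}, Ch.~III, Sect.~3) in the form
$$P(\partial_z)\,e^{-|z|^2/(4t)}=(2t)^{-2m}P(z)\,e^{-|z|^2/(4t)},$$
and integrate against $t^{m-1}dt$ instead of $dt$. This gives (\ref{id}) with $K(z)=P(z/|z|)$ and with $(-1)^m(4\pi)^{-n/2}\Gamma(m)/\Gamma(\frac n2+m)$ in place of $-c_n$. The rest of part $(i)$, the construction (\ref{test}), and part $(iii)$ apply with $P$ in place of $a$ and $|\xi|^{m+n/2}$ in place of $|\xi|^{1+n/2}$. $\square$

\end{document}
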